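\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Av}{Av}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Lem}[theorem]{Lemma}
\newtheorem{Claim}[theorem]{Claim}

\numberwithin{equation}{section}

\title[Non dispersive solutions of gKdV: a direct proof]{A direct proof that non dispersive solutions of the generalized KdV equations near a sum of solitons are multi-solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Friederich has shown that a solution of the generalized Korteweg-de Vries equation (gKdV) which stays close to a sum of decoupled solitons and does not disperse for positive times is a multi-soliton. We give a short and direct proof of this theorem. It uses no asymptotic stability theorem, no earlier Liouville theorem and no spectral theory of the linearized flow, and it treats the subcritical, critical and supercritical powers together.
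\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting and earlier results}

Let $p\ge 2$ be an integer. This note is about the long time behavior of real solutions of
\begin{equation}\tag{gKdV}
\partial_tu+\partial_x(\partial_x^2u+u^p)=0,\qquad (t,x)\in\RR\times\RR.
\end{equation}
Kenig, Ponce and Vega \cite{KPV91,KPV93} proved local well-posedness in $H^s(\RR)$ for $s\ge1$, and the word \emph{solution} always refers to their theory. On compact time intervals, an $H^1$ solution is a uniform $H^1$ limit of smooth solutions. It conserves the mass $\int u^2$ and the energy, which we normalize as
\[
\int e(u),\qquad e(u):=u_x^2-\frac{2}{p+1}u^{p+1}.
\]
For $c>0$, the function
\[
Q_c(x)=\left(\frac{(p+1)c}{2\cosh^2\big(\frac{p-1}{2}\sqrt c\,x\big)}\right)^{\frac1{p-1}}
\]
solves $Q_c''+Q_c^p=cQ_c$, so that $Q_c(x-ct-x_0)$ solves (gKdV). These are the \emph{solitons}. A \emph{multi-soliton} is a solution whose $H^1$ distance to a fixed sum of solitons with distinct speeds tends to $0$ as $t\to+\infty$. Multi-solitons were constructed and classified by Martel \cite{M05} for $p\le5$, and by C\^ote, Martel and Merle \cite{CMM} and Combet \cite{Combet} for $p>5$.

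Martel and Merle \cite{MM00,MM01,MM08} discovered that a solution which stays close to one soliton, and whose mass stays localized around it for all $t\in\RR$, is a soliton. From this Liouville property they derived the asymptotic stability of solitons and, with Tsai, of sums of solitons \cite{MMT,MM08}. Friederich \cite{F} then obtained a Liouville property for sums of solitons, with hypotheses on positive times only.

\subsection{Main result}

Our aim is a simpler proof of that result, which reads as follows.

\begin{theorem}[Liouville property near a multi-soliton; Friederich \cite{F}]\label{main}
Let $N\ge1$, $0<c_1<\dots<c_N$ and $\rho>0$. There is $\alpha>0$ with the following property. Let $u\in\mathscr C([0,+\infty),H^1(\RR))$ be a solution of (gKdV) such that
\begin{equation}\label{nd}
\text{(non-dispersion)}\qquad \lim_{r\to+\infty}\ \sup_{t\ge0}\int_{x<\rho t-r}u^2(t,x)\,dx=0,
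\end{equation}
and suppose that there are $\mathscr C^1$ functions $x_1,\dots,x_N$ such that, for all $t\ge0$,
\begin{equation}\label{close}
\Big\|u(t)-\sum_{i=1}^NQ_{c_i}(\cdot-x_i(t))\Big\|_{H^1}\le\alpha,\qquad x_{i+1}(t)-x_i(t)\ge|\ln\alpha|\quad(1\le i<N).
\end{equation}
Then $u$ is a multi-soliton. More precisely, there are $\theta>0$, $0<c_1^+<\dots<c_N^+$, $x_1^+,\dots,x_N^+\in\RR$ and constants $C_s$ such that, for all $s\ge0$, we have $u\in\mathscr C([0,+\infty),H^s(\RR))$ and
\begin{equation}\label{concl}
\forall\,t\ge0,\qquad\Big\|u(t)-\sum_{i=1}^NQ_{c_i^+}(\cdot-c_i^+t-x_i^+)\Big\|_{H^s}\le C_se^{-\theta t}.
\end{equation}
\end{theorem}

Subtract $N$ modulated solitons from $u$. Let $g(t)$ be the $H^1$ norm of the remainder, and let $\ell(t)$ be its $L^2$ norm near the solitons. Up to exponentially small terms, we prove three inequalities, in which $K$ is a fixed constant and $\delta$ is as small as we wish.
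\begin{itemize}
\item[(A)] There is a virial functional $J$ with $|J|\lesssim g^2$ and $J'\ge\ell^2-\delta g^2$.
\item[(B)] Non-dispersion implies that $g^2\le K\ell^2$ on average in time.
\item[(C)] If $\liminf g=0$, then $g^2\le K\ell^2$ at every large time.
\end{itemize}
Together, (A) and (B) give $\liminf g=0$. Then (A) and (C) give $\int_t^\infty g^2\lesssim g^2(t)$, which is exponential decay.

\subsection{Comments}

The proof in \cite{F}, the only one we know of, has three main inputs. The first is the asymptotic stability of sums of solitons \cite{MMT,MM08}, which rests on the Liouville property for one soliton. The second is an extension of the smoothness and decay theorem of Laurent and Martel \cite{LM}. The third is an upgrade to exponential convergence following \cite{M05,Combet}. That upgrade needs different coercivity properties for $p<5$, $p=5$ and $p>5$, and in the last case the eigenfunctions of Pego and Weinstein \cite{PW}.

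None of these inputs is used here. We only borrow the local Cauchy theory and the linear estimates behind it. Two observations allow this. First, by (B) and (C), the virial estimate may carry errors of size $\delta g^2$, where $g$ is the \emph{global} norm, and such a crude estimate is easy to prove for every $p$. Second, the same estimate yields both the convergence and its rate, so that neither coercivity of the linearized energy nor control of unstable modes is needed.

The individual tools have earlier sources. Monotonicity of the mass goes back to Kato's identity \cite{Kato} and to \cite{MM00,MMT}. Its use on the left of a non dispersive solution comes from \cite{LM,F}. Monotonicity of the energy, used backwards in time with a functional like the one of our Step 3, is due to Martel \cite{M05}. The dual variable, the weight $-Q'/Q$ and the positivity of the associated form are due to Martel \cite{M06} and Martel and Merle \cite{MM08}. The regularization of the dual variable is that of Kenig and Martel \cite{KM}. Coupling a virial for the remainder with one for a regularized transform is the scheme of Kowalczyk, Martel and Mu\~noz \cite{KMM}. Holmer and Malik \cite{HM} apply it to gray solitons and, as we do, cut off before transforming. Direct approaches to the asymptotic stability of subcritical (gKdV) solitons can be found in \cite{MM05,CM}.

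Section \ref{sec:loc} shows that a non dispersive solution is localized near its solitons. Section \ref{sec:proof} proves (A), (B), (C) and the theorem. The passage from $H^1$ to $H^s$ is known for multi-solitons \cite{M05,CMM,Combet}; the Appendix gives a short independent proof, by a smoothing argument in the spirit of \cite{LS}.

\section{Localization of non dispersive solutions}\label{sec:loc}

From now on $u$ satisfies \eqref{nd} and \eqref{close}. We write $\langle\cdot,\cdot\rangle$ for the $L^2$ pairing, and we set $\Lambda Q_c:=\partial_cQ_c$ and
\[
\sigma:=\tfrac1{10}\min\{\rho,c_1,c_2-c_1,\dots,c_N-c_{N-1}\},\quad\kappa:=\tfrac12\sqrt\sigma,\quad\omega:=\alpha^{\min\{1,\kappa/2\}},\quad\|f\|_\loc^2:=\int f^2e^{-\kappa|x|}.
\]
For $c$ near one of the $c_i$, the functions $Q_c$, $\Lambda Q_c$ and their derivatives are $O(e^{-2\kappa|x|})$.

The positive constants $C,k,\theta,K$, and those implicit in $\lesssim$ and $O(\cdot)$, depend only on $p,\rho,c_1,\dots,c_N$, unless a subscript indicates more. The first three may change from line to line. The number $\alpha$, hence $\omega$, is always small in terms of the same data. In the phrase ``for $t$ large'', the threshold may depend on $u$ and on all parameters already fixed.

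We use Kato's identity three times. If $w\in\mathscr C_tH^1$ and $w_t+w_{xxx}=f\in\mathscr C_tH^{-1}$, and if $\varphi(t,x)$ is smooth and bounded with bounded derivatives, then
\begin{equation}\label{kato}
\frac d{dt}\int w^2\varphi=\int w^2(\varphi_t+\varphi_{xxx})-3\int w_x^2\varphi_x+2\langle f,\varphi w\rangle.
\end{equation}
To see this, mollify in $x$ and integrate by parts.

\subsection{Modulation}

Let $L_i:=-\partial_x^2+c_i-pQ_{c_i}^{p-1}$. Differentiating the equation of $Q_c$ gives $L_iQ_{c_i}'=0$ and $L_i\Lambda Q_{c_i}=-Q_{c_i}$. Given $\mathscr C^1$ functions $\lambda_i(t)>0$ and $y_i(t)$, we set
\[
R_i:=Q_{\lambda_i}(\cdot-y_i),\qquad\eps:=u-\sum_{i=1}^NR_i,\qquad\eps_i:=u(t,\cdot+y_i)-Q_{\lambda_i}.
\]
Thus $\eps_i$ still contains the other solitons. In return it satisfies an exact one-soliton equation:
\begin{equation}\label{eqeps}
\partial_t\eps_i+\partial_x\big(\partial_x^2\eps_i-y_i'\eps_i+G_i\big)=(y_i'-\lambda_i)Q_{\lambda_i}'-\lambda_i'\Lambda Q_{\lambda_i},\qquad G_i:=(Q_{\lambda_i}+\eps_i)^p-Q_{\lambda_i}^p.
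\end{equation}

\begin{Lem}\label{modul}
One can choose $\lambda_i,y_i$ so that, for all $t\ge0$,
\begin{gather}
\langle\eps_i,Q_{c_i}'\rangle=\langle\eps_i,L_iQ_{c_i}^p\rangle=0,\qquad|\lambda_i-c_i|+|y_i-x_i|+\|\eps_i\|_\loc+\|\eps\|_{H^1}\lesssim\omega,\label{orth}\\
|\lambda_i'|+|y_i'-\lambda_i|\lesssim\|\eps_i\|_\loc.\label{param}
\end{gather}
\end{Lem}

\begin{proof}
By \eqref{close}, $w:=u(t,\cdot+x_i(t))$ satisfies $\|w-Q_{c_i}\|_\loc\lesssim\omega$. Consider the two pairings of $w(\cdot+y)-Q_\lambda$ with $Q_{c_i}'$ and $L_iQ_{c_i}^p$. They are $\mathscr C^1$ in $(w,y,\lambda)$ for the norm $\|\cdot\|_\loc$, and they vanish at $(Q_{c_i},0,c_i)$. By parity, their Jacobian matrix in $(y,\lambda)$ at that point is diagonal, with entries $\|Q_{c_i}'\|_{L^2}^2$ and $\langle Q_{c_i},Q_{c_i}^p\rangle$. The implicit function theorem gives \eqref{orth}. The parameters are $\mathscr C^1$ because $u\in\mathscr C_t^1H^{-2}$.

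Pairing \eqref{eqeps} with the same two functions gives a linear system for $(y_i'-\lambda_i,\lambda_i')$. Its matrix is the previous one up to $O(\omega)$, and its right-hand side is $O(\|\eps_i\|_\loc)$. This proves \eqref{param}.
\end{proof}

The two quantities to be compared are
\[
g(t):=\|\eps(t)\|_{H^1},\qquad\ell(t):=\Big(\sum_{i=1}^N\|\eps_i(t)\|_\loc^2\Big)^{1/2}.
\]
By Lemma \ref{modul}, we have $y_1<\dots<y_N$, $|y_i'-c_i|\le\sigma/2$ and
\begin{equation}\label{pointw}
|u(t,x)|\lesssim\omega+\sum_je^{-\kappa|x-y_j(t)|}.
\end{equation}
For $t$ large, $|y_i-c_it|\le\sigma t$. The lines $x=m_it$, where $m_i:=\frac12(c_i+c_{i+1})$, are then at distance at least $4\sigma t$ from every $y_j$, and
\begin{equation}\label{compare}
\|\eps_i-\eps(\cdot+y_i)\|_{H^1(|x|\le2\sigma t)}+\|\eps_i-\eps(\cdot+y_i)\|_\loc\lesssim e^{-\theta t},\qquad\ell\lesssim g+e^{-\theta t}.
\end{equation}

\subsection{Monotonicity along lines}

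Let $\psi(x):=\frac2\pi\arctan(e^{\kappa x})$. Then $0<\psi'\lesssim e^{-\kappa|x|}$, $|\psi'''|\le\frac\sigma4\psi'$ and $1-\psi(-x)=\psi(x)\lesssim e^{\kappa x}$. For $a\in[c_1/3,2c_N]$, define
\[
\mathcal M(t,\xi):=\int u^2(t,x)\,\psi(x-\xi)\,dx,\qquad\mathcal P_a(t,\xi):=\int\big(e(u)+au^2\big)(t,x)\,\psi(x-\xi)\,dx.
\]

\begin{Lem}\label{mono}
Let $\xi(t)=\xi_0+mt$ with $m\in\{\sigma,m_1,\dots,m_{N-1}\}$. Suppose that $|\xi(t)-y_j(t)|\ge A$ for all $j$ and all $t\in[t_1,t_2]\subset[0,+\infty)$. Then
\begin{align}
\mathcal M(t_2,\xi(t_2))+k\int_{t_1}^{t_2}\!\!\int(u_x^2+u^2)\,\psi'(x-\xi(t))\,dx\,dt&\le\mathcal M(t_1,\xi(t_1))+Ce^{-\kappa A},\label{monoM}\\
\mathcal P_a(t_2,\xi(t_2))&\le\mathcal P_a(t_1,\xi(t_1))+Ce^{-\kappa A}.\label{monoP}
\end{align}
\end{Lem}

\begin{proof}
Let $\psi$ and its derivatives be evaluated at $x-\xi(t)$. By \eqref{kato} and a similar computation, smooth solutions satisfy
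\begin{align*}
\frac d{dt}\int u^2\psi&=-\int\Big(3u_x^2+mu^2-\frac{2p}{p+1}u^{p+1}\Big)\psi'+\int u^2\psi''',\\
\frac d{dt}\int e(u)\psi&=-\int\Big((u_{xx}+u^p)^2+2u_{xx}^2+m\,e(u)-2pu^{p-1}u_x^2\Big)\psi'+\int u_x^2\psi'''.
\end{align*}
Discard the two squares which contain $u_{xx}$. The resulting inequality, integrated in time, extends to $H^1$ solutions by approximation. Since $m\ge\sigma$, the derivatives of both $\mathcal M(t,\xi(t))$ and $\mathcal P_a(t,\xi(t))$ are at most
\[
-\int(2k-C|u|)(u_x^2+u^2)\psi'\le-k\int(u_x^2+u^2)\psi'+C\sum_je^{-\kappa|\xi(t)-y_j(t)|}.
\]
Here we used \eqref{pointw} and $\psi'(x-\xi)e^{-\kappa|x-y_j|}\lesssim e^{-\kappa|\xi-y_j|}$. As $|\xi'-y_j'|\ge\sigma$, the integral of the last sum over $[t_1,t_2]$ is $O(e^{-\kappa A})$.
\end{proof}

In particular, for $t$ large and $\tau\ge t$,
\begin{equation}\label{mid}
\mathcal P_a(\tau,m_i\tau)\le\mathcal P_a(t,m_it)+Ce^{-\theta t}.
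\end{equation}

\subsection{The solution far from the solitons}

We write $\Av(f):=\limsup_{T\to+\infty}\frac1T\int_0^Tf(t)\,dt$ and $\Omega_A(t):=\{x:\min_j|x-y_j(t)|\ge A\}$.

\begin{proposition}\label{tight}
For all $A\ge1$, we have $\Av\big(\|\eps\|^2_{H^1(\Omega_A)}\big)\lesssim e^{-\kappa A}$.
\end{proposition}

\begin{proof}
The solitons decay exponentially, so we may replace $\eps$ by $u$.

\medskip
\noindent\textit{Step 1: On the left of the first soliton}

\smallskip
This is the only place where \eqref{nd} is used. Let $t_0\ge0$, $\xi_0\le y_1(t_0)-A$ and $\xi(t):=\xi_0+\sigma(t-t_0)$. For $t\ge t_0$, this line stays at distance at least $y_1(t_0)-\xi_0$ from every $y_j$. Since $\sigma<\rho$, \eqref{nd} implies that $\mathcal M(t,\xi(t))\to\int u^2\ge\mathcal M(t_0,\xi_0)$ as $t\to+\infty$. Hence \eqref{monoM} gives
\[
\int_{t_0}^{+\infty}\!\!\int(u_x^2+u^2)\,\psi'\big(x-\xi_0-\sigma(t-t_0)\big)\,dx\,dt\lesssim e^{-\kappa(y_1(t_0)-\xi_0)}.
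\]
Integrate in $\xi_0$ over $(-\infty,y_1(t_0)-A]$. The weight becomes $\psi(y_1(t_0)-A+\sigma(t-t_0)-x)$, which is bounded below when $t\le t_0+1$ and $x\le y_1(t)-A$. Therefore
\begin{equation}\label{left}
\int_{t_0}^{t_0+1}\|u(t)\|^2_{H^1(x\le y_1(t)-A)}\,dt\lesssim e^{-\kappa A}.
\end{equation}

\noindent\textit{Step 2: Between the solitons and on their right}

\smallskip
Write $\mathcal P:=\mathcal P_{c_1}$. The bounded function $\mathcal P(t,m_it)$ has a limit $P_i$, by \eqref{mid}. For $t$ large, we apply \eqref{monoP} on three kinds of segments of speed $\sigma$, all of which stay at distance at least $A$ from the solitons.
\begin{itemize}
\item Going forward from $(t,y_{i+1}(t)-A)$, we meet the line of speed $m_i$ through the origin at a later time. Hence $\mathcal P(t,y_{i+1}-A)\ge P_i-Ce^{-\kappa A}-o(1)$.
\item Going backward from $(t,y_i(t)+A)$ with $i<N$, we meet that line at the time $\frac{y_i(t)+A-\sigma t}{m_i-\sigma}$, which tends to $+\infty$. Hence $\mathcal P(t,y_i+A)\le P_i+Ce^{-\kappa A}+o(1)$.
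\item Going backward from $(t,y_N(t)+A)$, we reach time $0$ at the point $y_N(t)+A-\sigma t$, which tends to $+\infty$. Hence $\mathcal P(t,y_N+A)\le Ce^{-\kappa A}+o(1)$.
\end{itemize}
Adding these up, we find $\int(e(u)+c_1u^2)\Psi\le Ce^{-\kappa A}+o(1)$, where
\[
\Psi:=\sum_{i<N}\big(\psi(x-y_i-A)-\psi(x-y_{i+1}+A)\big)+\psi(x-y_N-A).
\]
For $t$ large, $\Psi$ is nonnegative, it is at least $\frac13$ on $\Omega_A\cap\{x>y_1\}$, and $\Psi e^{-\kappa|x-y_j|}\lesssim e^{-\kappa A}$ for each $j$. By \eqref{pointw}, $e(u)+c_1u^2\ge u_x^2+\frac{c_1}2u^2-Cu^2\sum_je^{-\kappa|x-y_j|}$. It follows that
\[
\limsup_{t\to+\infty}\|u(t)\|^2_{H^1(\Omega_A\cap\{x>y_1\})}\lesssim e^{-\kappa A}.
\]
With \eqref{left}, this proves the proposition.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Steps 1, 2 and 3 prove (A), (B) and (C), and Step 4 combines them. We fix a smooth function $\chi:\RR\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$.

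\bigskip
\noindent\textit{Step 1: The virial estimate}

\begin{proposition}\label{A}
Let $\delta>0$. If $\alpha$ is small enough in terms of $\delta$, there is a $\mathscr C^1$ function $J$ such that, for $t$ large,
\[
|J|\le C_\delta(g^2+e^{-\theta t}),\qquad J'\ge\ell^2-\delta g^2-C_\delta e^{-\theta t}.
\]
\end{proposition}

Fix $i$, and write $c,Q,L,\lambda,y$ for $c_i,Q_{c_i},L_i,\lambda_i,y_i$. For a small $\gamma\in(0,1]$, set
\[
V:=pQ^{p-1},\qquad\mu:=-\frac{Q'}Q,\qquad X:=(1-\gamma\partial_x^2)^{-1},\qquad\|f\|_V^2:=\int f^2V.
\]
The function $\mu=\sqrt c\tanh\big(\frac{p-1}2\sqrt c\,x\big)$ satisfies $\mu'=\frac{p-1}{p+1}Q^{p-1}$. We need two facts which do not involve time.

\begin{Claim}\label{static}
\begin{enumerate}
\item For all $v\in H^1$, we have $\|v_x\|_V^2+\|v\|_V^2\lesssim\int(v_x+\mu v)^2\mu'+\langle v,Q^p\rangle^2$.
\item For every $\delta_1>0$ there is $K_1$, independent of $\gamma$, such that for all $\eta\in H^1$,
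\[
\|\eta\|_\loc^2\le\delta_1\|\eta\|_{H^1}^2+K_1\big(\|XL\eta\|_V^2+\langle\eta,Q'\rangle^2\big).
\]
\end{enumerate}
\end{Claim}

\begin{proof}
(1) Let $w:=v/Q$. Then $D:=\int w_x^2Q^{p+1}$ is a constant multiple of $\int(v_x+\mu v)^2\mu'$. The weight $Q^{p+1}$ is comparable to $e^{-b|x|}$, with $b=(p+1)\sqrt c$. An integration by parts on each half-line gives
\[
\int(w-w(0))^2e^{-b|x|}\le\frac4{b^2}\int w_x^2e^{-b|x|}\lesssim D.
\]
Since $\int wQ^{p+1}=\langle v,Q^p\rangle$, we deduce that $w(0)^2\lesssim D+\langle v,Q^p\rangle^2$. The same bound follows for $\|v\|_V^2=p\int w^2Q^{p+1}$, and then for $\|v_x\|_V^2$, because $v_x=Qw_x-\mu v$.

(2) Otherwise there are $\gamma_n$ and $\eta_n$ such that $\|\eta_n\|_\loc=1$, $\|\eta_n\|_{H^1}^2\le1/\delta_1$, $\|X_{\gamma_n}L\eta_n\|_V\to0$ and $\langle\eta_n,Q'\rangle\to0$. Along a subsequence, $\gamma_n\to\gamma\in[0,1]$ and $\eta_n\rightharpoonup\eta$ in $H^1$. By Rellich's theorem $\|\eta\|_\loc=1$. Moreover $X_\gamma L\eta=0$, that is $L\eta=0$. The Wronskian of $\eta$ and $Q'$ is then constant, hence zero, so $\eta$ is a multiple of $Q'$. As $\langle\eta,Q'\rangle=0$, we get $\eta=0$, a contradiction.
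\end{proof}

\begin{proof}[Proof of Proposition \ref{A}]
For $t$ large, let $\chi_t(x):=\chi(x/(\sigma t))$ and $\eta:=\chi_t\eps_i$. By \eqref{orth} and \eqref{compare},
\begin{equation}\label{eta}
\|\eta\|_{H^1}\lesssim g+e^{-\theta t},\qquad\|\eta-\eps_i\|_\loc+|\langle\eta,Q'\rangle|+|\langle\eta,LQ^p\rangle|\lesssim e^{-\theta t}.
\end{equation}
Equation \eqref{eqeps} becomes $\eta_t=\partial_xL\eta+(y'-\lambda)Q'-\lambda'\Lambda Q+F$, where
\[
F:=\chi_t\partial_x\big((y'-c+V)\eps_i-G_i\big)+[\chi_t,\partial_xL]\eps_i+(\partial_t\chi_t)\eps_i+(y'-\lambda)(\chi_tQ_\lambda'-Q')-\lambda'(\chi_t\Lambda Q_\lambda-\Lambda Q).
\]
On the support of $\chi_t$ we have $|\eps_i|\lesssim\omega$, hence $|(y'-c+V)\eps_i-G_i|\lesssim\omega|\eps_i|$. The commutator has order two, and its coefficients, their derivatives and $\partial_t\chi_t$ are $O(1/t)$. The last two terms of $F$ are $O(\omega\ell)$ in $L^2$, by \eqref{param}. So, for $t$ large,
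\begin{equation}\label{F}
\|F\|_{H^{-1}}\lesssim\omega g+e^{-\theta t}.
\end{equation}

Define $v:=XL\eta\in H^1$ and $J_i:=-\int\mu v^2$. Using $L\eta=(1-\gamma\partial_x^2)v$, $LQ'=0$ and $L\Lambda Q=-Q$, we obtain
\begin{equation}\label{eqv}
v_t=Lv_x-\gamma X\big(2(V'v_x)_x-V''v_x\big)+\lambda'XQ+XLF.
\end{equation}
We compute $J_i'$ by \eqref{kato}, and examine the four terms of \eqref{eqv} in turn.

\smallskip
\emph{First term.} Since $Q'=-\mu Q$, the identity $LQ'=0$ reads $(c-V)\mu-\mu''=\mu^3-3\mu\mu'$. The contribution of $Lv_x$ to $J_i'$ is therefore
\[
3\int v_x^2\mu'+\int v^2\big((c-V)\mu-\mu''\big)'=3\int(v_x+\mu v)^2\mu'.
\]
Since $X-1=\gamma X\partial_x^2$, we have $\langle v,Q^p\rangle=\langle\eta,LQ^p\rangle+O(\gamma\|\eta\|_{L^2})$. By Claim \ref{static}(1) and \eqref{eta}, this contribution is at least $2k(\|v_x\|_V^2+\|v\|_V^2)-C\gamma g^2-Ce^{-\theta t}$.

\smallskip
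\emph{Second term.} We have $|V'|+|V''|\lesssim V$, and thus $V(x)\le e^{C|x-x'|}V(x')$. The operator $X$ is the convolution with $\frac1{2\sqrt\gamma}e^{-|x|/\sqrt\gamma}$. By Young's inequality, $\|Xf\|_V\lesssim\|f\|_V$ uniformly for small $\gamma$. This term therefore contributes
\[
-2\gamma\big(\langle2V'v_x,X(\mu v)_x\rangle+\langle V''v_x,X(\mu v)\rangle\big)=O\big(\gamma(\|v_x\|_V^2+\|v\|_V^2)\big).
\]

\emph{Third term.} It contributes $-2\lambda'\langle\eta,LX(\mu XQ)\rangle$. Since $L(\mu Q)=-LQ'=0$, we have $\|LX(\mu XQ)\|_{L^2}\lesssim\gamma$. By \eqref{param} and \eqref{compare}, the contribution is $O(\gamma g^2+e^{-\theta t})$.

\smallskip
\emph{Fourth term.} The operator $XL$ is bounded by $C_\gamma$ on $H^{-1}$ and on $H^1$. By \eqref{F}, the contribution is at most $C_\gamma(\omega g^2+e^{-\theta t})$ in absolute value.

\smallskip
Altogether, for $\gamma$ small,
\[
J_i'\ge k\|v\|_V^2-(C\gamma+C_\gamma\omega)g^2-C_\gamma e^{-\theta t},\qquad|J_i|\le C_\gamma(g^2+e^{-\theta t}).
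\]
Take the same $k$ and $K_1$ for all $i$, and let $J:=\frac{K_1}k\sum_iJ_i$. Then Claim \ref{static}(2) and \eqref{eta} give
\[
J'\ge\ell^2-C\big(\delta_1+K_1\gamma+K_1C_\gamma\omega\big)g^2-C_{\delta_1,\gamma}e^{-\theta t}.
\]
It remains to choose $\delta_1$, then $\gamma$, then $\alpha$.
\end{proof}

\medskip
\noindent\textit{Step 2: The local norm controls the global norm on average}

\begin{proposition}\label{B}
We have $\Av(g^2)\le K\Av(\ell^2)$.
\end{proposition}

\begin{proof}
Let $A\ge1$ and $\varphi(x):=x\chi(x/A)$. Then $|\varphi|\le|x|$, and $\varphi'$, $\varphi'''$ are bounded uniformly in $A$. By \eqref{kato}, \eqref{eqeps} and \eqref{param},
\[
\frac d{dt}\int\eps_i^2\varphi=-\int\big(3(\partial_x\eps_i)^2+y_i'\eps_i^2\big)\varphi'+\int\eps_i^2\varphi'''+2\int G_i\,\partial_x(\varphi\eps_i)+O(\ell^2).
\]
On the support of $\varphi$, \eqref{compare} lets us replace $\eps_i$ by $\eps(\cdot+y_i)$, up to errors which are $o(1)$ as $t\to+\infty$. Since $\varphi'=1$ on $[-A,A]$, the first two terms add up to at most
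\[
-k\|\eps\|^2_{H^1(|x-y_i|<A)}+C\|\eps\|^2_{H^1(\Omega_A)}+o(1).
\]
In the third term, the part $\eps_i^p$ of $G_i$ gives $\frac{2p}{p+1}\int\eps_i^{p+1}\varphi'=O(\omega g^2)+o(1)$. The rest of $G_i$ is $O(Q_{\lambda_i}|\eps_i|)$, and gives $O(\ell g)+o(1)$. We sum over $i$, and absorb $\omega g^2$ and $\ell g$:
\[
kg^2\le-\frac d{dt}\sum_i\int\eps_i^2\varphi+C\ell^2+C\|\eps\|^2_{H^1(\Omega_A)}+o(1).
\]
Here $k$ and $C$ do not depend on $A$. The integrals $\int\eps_i^2\varphi$ are bounded in time, so Proposition \ref{tight} yields $k\Av(g^2)\le C\Av(\ell^2)+Ce^{-\kappa A}$. Now let $A\to+\infty$.
\end{proof}

\medskip
\noindent\textit{Step 3: The local norm controls the global norm at each time}

\begin{proposition}\label{C}
If $g(\tau_n)\to0$ for some sequence $\tau_n\to+\infty$, then $g^2\le K\ell^2+Ce^{-\theta t}$ for $t$ large.
\end{proposition}

\begin{proof}
We may assume that $\lambda_i(\tau_n)$ has a limit $c_i^+$. Let
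\[
S_a(\lambda):=\int\big(e(Q_\lambda)+aQ_\lambda^2\big),\qquad q(\lambda):=\int Q_\lambda^2=\lambda^{\frac{5-p}{2(p-1)}}q(1).
\]
The equation of $Q_\lambda$ gives $S_a'(\lambda)=(a-\lambda)q'(\lambda)$. Fix a large $t$. If $p\le5$, so that $q'\ge0$, set $a_i:=\lambda_i(t)$. If $p>5$, so that $q'<0$, set $a_i:=c_i^+$. With either choice,
\begin{equation}\label{sign}
S_{a_i}(\lambda_i(t))-S_{a_i}(c_i^+)=\int_{c_i^+}^{\lambda_i(t)}(a_i-\lambda)q'(\lambda)\,d\lambda\ge k\big(a_i-\lambda_i(t)\big)^2.
\end{equation}

Let $\psi_0:=1$, $\psi_i:=\psi(x-m_i\tau)$ for $1\le i<N$, and $\psi_N:=0$. The functions $\phi_i:=\psi_{i-1}-\psi_i$ are nonnegative and add up to $1$. With $b_i:=\frac{a_ia_{i+1}}{a_i+a_{i+1}}\in[c_1/3,2c_N]$, summation by parts gives
\[
\mathcal F(\tau):=\sum_{i=1}^N\frac1{a_i^2}\int\big(e(u)+a_iu^2\big)\phi_i=\frac1{a_1^2}\int\big(e(u)+a_1u^2\big)-\sum_{i=1}^{N-1}\Big(\frac1{a_i^2}-\frac1{a_{i+1}^2}\Big)\mathcal P_{b_i}(\tau,m_i\tau).
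\]
The $a_i$ increase with $i$. So the conservation laws and \eqref{mid} imply that
\begin{equation}\label{back}
\mathcal F(t)\le\mathcal F(\tau_n)+Ce^{-\theta t}\qquad\text{whenever }\tau_n\ge t.
\end{equation}

Now expand $u=\sum R_j+\eps$ at a large time $\tau$. In every term which contains $R_j$, we may replace $\phi_i$ by $1$ if $i=j$ and by $0$ otherwise, at the cost of $O(e^{-\theta\tau})$. The terms of degree at least two in $\eps$ which come from $u^{p+1}$ are $O(\sum_j\int R_j\eps^2+g^3)$. Using the equation of $Q_{\lambda_i}$ in the linear term, we find
\[
\mathcal F(\tau)=\sum_{i=1}^N\frac1{a_i^2}\Big(S_{a_i}(\lambda_i)+2(a_i-\lambda_i)\langle R_i,\eps\rangle+\int(\eps_x^2+a_i\eps^2)\phi_i\Big)+O\big(\ell^2+\omega g^2+e^{-\theta\tau}\big).
\]
In particular $\mathcal F(\tau_n)\to\sum a_i^{-2}S_{a_i}(c_i^+)$. Insert this limit and the expansion of $\mathcal F(t)$ in \eqref{back}. By \eqref{sign} and $|\langle R_i,\eps\rangle|\lesssim\ell+e^{-\theta t}$, we obtain at time $t$
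\[
g^2+\sum_i(a_i-\lambda_i)^2\lesssim\ell\sum_i|a_i-\lambda_i|+\ell^2+\omega g^2+e^{-\theta t}.
\]
Young's inequality and the smallness of $\omega$ complete the proof.
\end{proof}

\medskip
\noindent\textit{Step 4: Conclusion}

\medskip
Take $K$ valid in both Propositions \ref{B} and \ref{C}; it does not depend on $\alpha$. Apply Proposition \ref{A} with $\delta:=\frac1{2K}$. This fixes $\alpha$, and from here on constants may depend on $u$.

Since $J$ is bounded, $\Av(\ell^2)\le\delta\Av(g^2)$. Proposition \ref{B} then gives $\Av(g^2)\le\frac12\Av(g^2)$, that is $\Av(g^2)=0$. Hence $g(\tau_n)\to0$ along some sequence $\tau_n\to+\infty$, and Proposition \ref{C} applies. For $t$ large we get
\[
J'\ge\frac1{2K}g^2-Ce^{-\theta t}.
\]
Integrate from $t$ to $\tau_n$, and note that $J(\tau_n)\to0$. We find that $\Gamma(t):=\int_t^{+\infty}g^2$ is finite and that
\[
\Gamma(t)\le2K|J(t)|+Ce^{-\theta t}\le-C\Gamma'(t)+Ce^{-\theta t}.
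\]
Therefore $\Gamma(t)\lesssim e^{-\theta t}$, for a smaller $\theta>0$.

By \eqref{param}, \eqref{compare} and the Cauchy-Schwarz inequality on unit intervals, $\int_t^{+\infty}(|\lambda_i'|+|y_i'-\lambda_i|)\lesssim e^{-\theta t}$. So there are $c_i^+$ and $x_i^+$ such that
\[
|\lambda_i(t)-c_i^+|+|y_i(t)-c_i^+t-x_i^+|\lesssim e^{-\theta t}.
\]
By \eqref{orth}, $0<c_1^+<\dots<c_N^+$. With $U_i:=Q_{c_i^+}(x-c_i^+t-x_i^+)$ and $U:=\sum U_i$, we have proved that
\begin{equation}\label{H1}
\forall\,n\in\NN,\qquad\min_{n\le t\le n+1}\|u(t)-U(t)\|_{H^1}\lesssim e^{-\theta n}.
\end{equation}
Theorem \ref{main} now follows from the regularity statement below, proved in the Appendix. \qed

\begin{proposition}\label{reg}
Let $u$ be a solution of (gKdV) on $[0,+\infty)$ which is bounded in $H^1$. Suppose that \eqref{H1} holds for a sum $U=\sum U_i$ of solitons with distinct speeds. Then there is $\theta>0$ such that, for every integer $s\ge1$, we have $u\in\mathscr C([0,+\infty),H^s(\RR))$ and $\|u(t)-U(t)\|_{H^s}\le C_se^{-\theta t}$ for all $t\ge0$.
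\end{proposition}

\section{Appendix: Proof of Proposition \ref{reg}}

\noindent\textit{Step 1: Estimates from the Cauchy theory}

\medskip
Let $S(t):=e^{-t\partial_x^3}$, and let $I$ be an interval of length at most $1$. For an integer $s\ge1$, set
\[
\|f\|_{Y^s(I)}:=\|f\|_{L^\infty_IH^s}+\|f\|_{L^2_xL^\infty_I}+\|f_x\|_{L^4_IL^\infty_x}+\|\partial_x^{s+1}f\|_{L^\infty_xL^2_I}.
\]
The maximal function, Strichartz and smoothing estimates of \cite{KPV91,KPV93}, and the dual of the last one, state that
\begin{equation}\label{lin}
\|S(t)f_0\|_{Y^s(I)}\lesssim\|f_0\|_{H^s},\qquad\Big\|\partial_x\int_IS(-t)f(t)\,dt\Big\|_{L^2}\lesssim\|f\|_{L^1_xL^2_I}.
\end{equation}
Constants now depend on $s$. For $d\ge2$, Leibniz's rule gives
\begin{equation}\label{prod}
\|f_1\cdots f_d\|_{L^2_IH^{s+1}}\lesssim\|f_1\|_{Y^s(I)}\cdots\|f_d\|_{Y^s(I)}.
\end{equation}
Indeed, a product $f_1\partial_x^{s+1}f_2$ is estimated in $L^2_xL^\infty_I\times L^\infty_xL^2_I$. When $s=1$, a product $\partial_xf_1\partial_xf_2$ is estimated in $L^4_IL^\infty_x\times L^\infty_IL^2_x$. All other factors and terms are handled by $H^1\subset L^\infty$.

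Duhamel's formula, \eqref{lin} and \eqref{prod} are the usual ingredients of the contraction argument. Applied on short subintervals, they show two things. First, a solution which is bounded in $H^s$ on $I$ is continuous in $H^s$ and correspondingly bounded in $Y^s(I)$. Second, if $f_1,f_2$ are bounded by $B$ in $Y^s(I)$ and solve $\partial_tf_j+\partial_x(\partial_x^2f_j+f_j^p)=\partial_xr_j$, then for any $t_0\in I$,
\begin{equation}\label{lip}
\|f_1-f_2\|_{Y^s(I)}\le C_B\big(\|(f_1-f_2)(t_0)\|_{H^s}+\|r_1-r_2\|_{L^2_IH^{s+1}}\big).
\end{equation}

\medskip
\noindent\textit{Step 2: Induction on $s$}

\medskip
Let $I_n:=[n,n+1]$ and $z:=u-U$. The function $U$ solves the above equation with $r:=U^p-\sum U_i^p$. Decrease $\theta$, once and for all, so that $r$ and each of its $x$-derivatives are $O(e^{-\theta n})$ in $L^1_xL^\infty_{I_n}\cap L^2_xL^\infty_{I_n}$. We prove that for every $s\ge1$,
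\begin{equation}\label{ind}
\forall\,n\in\NN,\qquad\|z\|_{Y^s(I_n)}\lesssim e^{-\theta n}.
\end{equation}
For $s=1$ this follows from \eqref{H1} and \eqref{lip}. Assume \eqref{ind} for some $s$. Since $z(t)\to0$ in $H^s$,
\begin{equation}\label{duh}
z(n)=\sum_{j\ge n}\int_{I_j}S(n-t)\,\partial_x(z^p+W)\,dt,\qquad W:=r+\sum_{d=1}^{p-1}\binom pdU^{p-d}z^d.
\end{equation}

The term $W$ gains a derivative because it is localized. Indeed, $U^{p-d}$ and its derivatives are bounded in $L^1_xL^\infty_{I_j}\cap L^2_xL^\infty_{I_j}$. By \eqref{prod} and \eqref{ind}, each derivative of $z^d$ of order at most $s+1$ is $O(e^{-\theta j})$ in $L^2_xL^2_{I_j}$ or in $L^\infty_xL^2_{I_j}$. So the derivatives of $W$ of order at most $s+1$ are $O(e^{-\theta j})$ in $L^1_xL^2_{I_j}$. By \eqref{lin}, $W$ contributes $O(e^{-\theta n})$ in $H^{s+1}$ to \eqref{duh}.

For the term $z^p$, let $D_hf:=(f(\cdot+h)-f)/h$ with $0<h\le1$, and let $\beta_n:=\|D_hz(n)\|_{H^s}$. Applying \eqref{lip} to $u$ and its translate gives
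\begin{equation}\label{Dh}
\|D_hz\|_{Y^s(I_j)}\lesssim1+\min\{\beta_j,\beta_{j+1}\},
\end{equation}
uniformly in $h$. By \eqref{prod} and \eqref{ind}, it follows that $\|D_h\partial_x(z^p)\|_{L^1_{I_j}H^s}\lesssim e^{-\theta j}(1+\beta_j)$. Thus \eqref{duh} yields
\[
\beta_n\le C\sum_{j\ge n}e^{-\theta j}(1+\beta_j),
\]
with $C$ independent of $h$. For fixed $h$, the sequence $(\beta_j)$ is bounded. Taking a supremum and absorbing, we obtain $\beta_n\lesssim e^{-\theta n}$ for $n\ge n_0$, where $n_0$ and the constant do not depend on $h$. By \eqref{Dh}, this bound extends to $n<n_0$, and $D_hz(t)$ is bounded in $H^s$ uniformly in $t$ and $h$.

Let $h\to0$. We find that $u$ is bounded in $H^{s+1}$ on $[0,+\infty)$ and that $\|z(n)\|_{H^{s+1}}\lesssim e^{-\theta n}$. One more application of \eqref{lip} gives \eqref{ind} for $s+1$, with the same $\theta$. \qed

\end{document}
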